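\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\sB{{\mathcal B}}
\def\sE{{\mathcal E}}
\def\sF{{\mathcal F}}
\def\SM{{\mathcal{SM}}}
\def\fg{{\mathfrak g}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\title{A short proof of the limit theorems for stable-like random walks on torsion free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Kumagai, Saloff-Coste, Wang and Zheng proved a functional limit theorem and a local limit theorem for stable-like random walks on a finitely generated torsion free nilpotent group, assuming that the rescaled step distributions converge vaguely. We give a short proof of both theorems. Vague convergence alone yields the functional limit theorem. If the support of the limit measure generates a dense subgroup of the limit group, a halving argument gives a pseudo-Poincar\'e inequality, and the local limit theorem follows. No estimates of harmonic functions or exit times are used, and neither is the weighted word geometry of the group.
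\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic question}

Let $\Gamma$ be a finitely generated torsion free nilpotent group. By Malcev's theorem, it is a discrete co-compact subgroup of a simply connected nilpotent Lie group $G=(\R^d,\cdot)$. Let $S_n=\xi_1\cdots\xi_n$ be the random walk whose independent steps have a symmetric, heavy tailed law $\mu$ on $\Gamma$. Given dilations $\delta_t(x)=(t^{b_i}x_i)_1^d$, does $\delta_{1/T}(S_{[sT]})$ converge to a jump process as $T\to\infty$? Do the probabilities $\mu^{(n)}(g)=\mathbb P(S_n=g)$, properly rescaled, converge to the density of that process?

The main result of \cite{CKSWZ}, Theorem 10.1 there, answers both questions for a class $\SM(\Gamma)$ of stable-like measures. Its only hypothesis is that $T\delta_{1/T}(\mu)$ converges vaguely, away from the origin, to a measure $\mu_\bullet$. The limit process lives on a group $G_\bullet$ which depends on $\mu$. The following case, \cite[Example 1.5]{CKSWZ}, is worth keeping in mind.

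\begin{exa}\label{E:heis}
Let $\Gamma$ be the Heisenberg group, that is, $\Z^3$ with the law
$$
(x,y,z)\cdot(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
$$
and let $e_1,e_2,e_3$ be the unit vectors. Let $\mu$ be carried by the three axes, with $\mu(e_i^n)=\kappa_i(1+|n|)^{-1-\alpha_i}$ for $n\ne0$, where $\kappa_i>0$ and $\alpha_i\in(0,2)$. The right exponents are $b_1=1/\alpha_1$, $b_2=1/\alpha_2$ and $b_3=\max\{1/\alpha_3,\,b_1+b_2\}$. Rescaling multiplies the term $xy'$ by $T^{b_1+b_2-b_3}$. Thus $G_\bullet$ is abelian if $1/\alpha_3>b_1+b_2$, and is the real Heisenberg group otherwise. The measure $\mu_\bullet$ charges the first two axes, and also the third if $1/\alpha_3\ge b_1+b_2$. In every case its support generates $G_\bullet$.
\end{exa}

\subsection{Description of the ingredients and results}

We prove \cite[Theorem 10.1]{CKSWZ} in full, as Theorem \ref{T:main} below. There are three steps.

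\begin{itemize}
\item Vague convergence, used at all dyadic scales, controls the small and the large jumps. The generators of the rescaled walks therefore converge uniformly, which gives the functional limit theorem with no further hypothesis (Theorem \ref{T:FLT}).

\item Suppose that the support of $\mu_\bullet$ generates a dense subgroup of $G_\bullet$. By compactness, an element of $\Gamma$ of size $T$ can be reduced to size $T/2$ by a bounded number of steps, each of which may be chosen \emph{freely} in a set of $\mu$-measure at least $c/T$. Choosing steps of small energy and iterating gives a pseudo-Poincar\'e inequality. The local limit theorem follows (Theorem \ref{T:LLT}).

\item For $\mu\in\SM(\Gamma)$, the support of $\mu_\bullet$ contains enough one parameter subgroups to generate $G_\bullet$ (Proposition \ref{P:full}).
\end{itemize}

The halving argument of the second step is the main new point. It needs no pointwise bounds on $\mu$, so the local limit theorem also holds for measures outside $\SM(\Gamma)$; see Example \ref{E:squares}.

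Apart from basic Lie theory and functional analysis, we quote three classical results. They are the Hille--Yosida theorem, the Trotter--Kurtz theorem, and the polynomial volume growth of nilpotent groups. Each is stated where it is used.

\subsection{Prior results}

The proof in \cite{CKSWZ} identifies the limit process through resolvents and Dirichlet forms. It requires H\"older estimates for harmonic functions, two exit time estimates, and a space-time regularity estimate for $\mu^{(n)}$. These come from \cite{CKSWZ1}, and they are expressed in coordinates by means of the commutator calculus of \cite{SCZ}. Pansu's theorem and results of G{\l}owacki on stable semigroups are also used. More recently, Saloff-Coste and Zhang \cite{SZ1,SZ2} obtained pseudo-Poincar\'e inequalities and comparisons of Dirichlet forms for further stable-like measures, starting from pointwise bounds on the measure. We know of no other proof of the limit theorems. For local limit theorems with a diffusion limit, see \cite{Alex,BB} and their references.

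Several of our steps are standard. Proving limit theorems on Lie groups through generators goes back to Hunt \cite{Hunt} and Wehn \cite{Wehn}. The maximum principle argument of Lemma \ref{L:range} belongs to the theory of invariant dissipative operators \cite{FH,Hirsch,Duflo}. The passage from a pseudo-Poincar\'e inequality to decay and regularity of $\mu^{(n)}$ follows the ideas of \cite{CSC,HSC}, which were applied to stable-like walks in \cite{SCZ,CKSWZ1}. Deriving a local limit theorem from weak convergence and equicontinuity is the method of \cite{CH}, also followed in \cite{CKSWZ}. The iteration in Proposition \ref{P:PP} is a successive approximation of the kind used to prove the open mapping theorem.

\medskip

Section \ref{S:2} sets up the rescaling. Sections \ref{S:3} and \ref{S:4} prove the two limit theorems for general symmetric measures, and Section \ref{S:5} applies them to $\SM(\Gamma)$.

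\subsubsection*{Notation}
We write $|x|$ for the Euclidean norm and $[a]$ for the integer part of $a\in\R$. The spaces $C_0$ and $C_c^\infty$ consist of the real functions on $\R^d$ that are, respectively, continuous and vanishing at infinity, and smooth with compact support. Skorohod spaces $\D$ carry the $\mathcal J_1$-topology. The constants $c,C>0$ may change from line to line. Numbered statements of \cite{CKSWZ} refer to its arXiv version.

\section{Approximate dilations and vague convergence}\label{S:2}

\subsection{The rescaled groups and lattices}\label{S:2.1}

In Sections \ref{S:2}--\ref{S:4}, $G=(\R^d,\cdot)$ is a nilpotent Lie group with identity $e=0$, whose product and inverse are polynomial maps, and for which Lebesgue measure is left and right invariant. We fix exponents $b_1,\dots,b_d>1/2$ and set
$$
\delta_t x=(t^{b_i}x_i)_1^d,\qquad \gamma=\sum_{i=1}^d b_i,\qquad N(x)=\max_{1\le i\le d}|x_i|^{1/b_i}.
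$$
Thus $\det\delta_t=t^\gamma$ and $N(\delta_tx)=tN(x)$.

Give the variables $x_i$ and $y_i$ the weight $b_i$, and let the weight of a monomial be the sum of the weights of its factors. Call a polynomial map $F(x)$ or $F(x,y)$, with values in $\R^d$, \emph{tame} if for each $i$ the monomials of its $i$-th component have weight at most $b_i$. Compositions of tame maps are tame. Put $F_T=\delta_{1/T}\circ F\circ\delta_T$, where $\delta_T$ acts on each argument. In passing from $F$ to $F_T$, a monomial of weight $w$ in the $i$-th component is multiplied by $T^{w-b_i}$. So $F$ is tame exactly when $F_T$ has a pointwise limit $F_\infty$ as $T\to\infty$. In that case the coefficients of $F_T$ are continuous functions on the compact interval $[1,\infty]$.

\begin{defin}
The family $(\delta_t)_{t>0}$ is an \emph{approximate group dilation structure} if the product and the inverse of $G$ are tame.
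\end{defin}

This is the notion used in \cite{CKSWZ}, and we assume it from now on. Write
$$
x\cdot_Ty=\delta_{1/T}(\delta_Tx\cdot\delta_Ty),\qquad \iota_Tx=\delta_{1/T}\big((\delta_Tx)^{-1}\big),\qquad x\bullet y=x\cdot_\infty y .
$$
These maps and their derivatives in $(x,y)$ are jointly continuous in $x$, $y$ and $T\in[1,\infty]$. The group axioms pass to the limit, and so does the fact that translations have Jacobian $1$. Hence $G_\bullet=(\R^d,\bullet)$ is a Lie group with inverse $\iota_\infty$, on which Lebesgue measure is left and right invariant. Each $\delta_t$ is an automorphism of $G_\bullet$, since $\delta_tx\cdot_T\delta_ty=\delta_t(x\cdot_{tT}y)$. For every compact set $K$,
\begin{equation}\label{e:lip}
|x\cdot_Tz-x|\le C_K|z|\qquad\text{for } x\in K,\ |z|\le1,\ T\in[1,\infty].
\end{equation}

Let $\Gamma$ be a discrete co-compact subgroup of $G$. Choose a bounded Borel set $\Omega\ni0$ whose translates $g\cdot\Omega$, $g\in\Gamma$, partition $G$. Its volume $v$ is the covolume of $\Gamma$. Define $\pi_T:\R^d\to\Gamma$ by $\delta_Tx\in\pi_T(x)\cdot\Omega$. Each fibre of $\pi_T$ has volume $vT^{-\gamma}$. Since $\delta_{1/T}\pi_T(x)\in x\cdot_T\delta_{1/T}(\Omega^{-1})$,
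\begin{equation}\label{e:mesh}
\delta_{1/T}\pi_T(x)\to x\quad\text{locally uniformly as } T\to\infty .
\end{equation}
The sets $B(R)=\{g\in\Gamma:N(g)\le R\}$ are finite, and
\begin{equation}\label{e:vol}
\#B(R)\ge cR^\gamma\qquad\text{for all } R>0 .
\end{equation}
Indeed, for large $R$, \eqref{e:mesh} shows that $\pi_R$ maps $\{N\le1/2\}$ into $B(R)$, and we compare volumes. For bounded $R$ it suffices that $e\in B(R)$.

\subsection{Assumption (A)}

Let $\mu$ be a probability measure on $\Gamma$ with $\mu(g)=\mu(g^{-1})$. For $T>0$, define $\mu_T=T\delta_{1/T}(\mu)$, that is, $\mu_T(U)=T\mu(\delta_TU)$. The basic hypothesis is the following.

\begin{itemize}
\item[(A)] As $T\to\infty$, $\mu_T$ converges vaguely on $\R^d\setminus\{0\}$ to a Radon measure $\mu_\bullet$, also written $\mu_\infty$.
\end{itemize}

\begin{lem}\label{L:tails}
Under {\rm(A)}, $\int(1\wedge|z|^2)\,\mu_\bullet(dz)<\infty$. Moreover, if $T_k\to\infty$, and if continuous functions $\phi_k$ with $|\phi_k(z)|\le C(1\wedge|z|^2)$ converge locally uniformly to $\phi$, then $\int\phi_k\,d\mu_{T_k}\to\int\phi\,d\mu_\bullet$.
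\end{lem}

\begin{proof}
The quantity $\mu_T(1\le N\le2)$ is at most $T$, and by (A) it is bounded for large $T$. So it is bounded on $(0,\infty)$, and
$$
\mu_T(r\le N\le2r)=r^{-1}\mu_{rT}(1\le N\le2)\le C/r\qquad\text{for all } r,T>0 .
$$
With $b=\min_ib_i>1/2$, we have $|z|^2\le dN(z)^{2b}$ when $N(z)\le1$. Summing over dyadic annuli gives
$$
\int_{\{0<N<r\}\cup\{N>1/r\}}(1\wedge|z|^2)\,\mu_T(dz)\le C(r^{2b-1}+r),\qquad 0<r<1 .
$$
The domain of integration is open, so the same bound holds for $\mu_\bullet$. This proves the first claim. For the second, multiply $\phi_k$ and $\phi$ by a continuous function with values in $[0,1]$ and compact support in $\R^d\setminus\{0\}$, equal to $1$ on $\{r\le N\le1/r\}$. This changes the integrals by at most $C(r^{2b-1}+r)$, and the new integrals converge by (A). Now let $r\to0$.
\end{proof}

Taking $\phi_k=\psi\circ\iota_{T_k}$ with $\psi\in C_c(\R^d\setminus\{0\})$ shows that $\mu_\bullet$ is invariant under $\iota_\infty$. The identity $\mu_T(\delta_rU)=r^{-1}\mu_{rT}(U)$ gives
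\begin{equation}\label{e:scal}
\mu_\bullet(\delta_rU)=r^{-1}\mu_\bullet(U),\qquad r>0 .
\end{equation}

\section{Weak convergence of the processes}\label{S:3}

\subsection{Statement}

Let $R_zf(x)=f(x\bullet z)$. These operators are unitary on $L^2=L^2(\R^d,dx)$, and $R_zR_y=R_{z\bullet y}$. Consider the form
$$
\sE_\bullet(f,g)=\frac12\int\langle R_zf-f,\,R_zg-g\rangle\,\mu_\bullet(dz).
$$
By Fatou's lemma it is closed on $\{f\in L^2:\sE_\bullet(f,f)<\infty\}$. By \eqref{e:lip} and Lemma \ref{L:tails}, this space contains the compactly supported Lipschitz functions. Let $\sF_\bullet$ be their closure in it. Then $(\sE_\bullet,\sF_\bullet)$ is the Dirichlet form that defines the limit process in \cite{CKSWZ}.

For $x\in\R^d$, define the rescaled walk started at $x$, and its transition operators, by
$$
X^{T,x}_s=x\cdot_T\delta_{1/T}(S_{[sT]}),\qquad P^T_sf(x)=\E f(X^{T,x}_s).
$$

\begin{theo}\label{T:FLT}
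Assume {\rm(A)}.
\begin{enumerate}
\item[\rm(i)] There is a L\'evy process $X^\bullet$ on $G_\bullet$, started at $0$, such that the semigroup of $(\sE_\bullet,\sF_\bullet)$ is given by $P_{\bullet,s}f(x)=\E f(x\bullet X^\bullet_s)$.
\item[\rm(ii)] If $T_k\to\infty$ and $x_k\to x$, then $X^{T_k,x_k}$ converges weakly to $x\bullet X^\bullet$ in $\D([0,M_0],\R^d)$, for every $M_0>0$. For bounded continuous $f$ and $s\ge0$, $P^T_sf\to P_{\bullet,s}f$ locally uniformly as $T\to\infty$.
\end{enumerate}
\end{theo}

We use two general theorems about a linear operator $L:C_c^\infty\to C_0$.

\medskip
\noindent\emph{Hille--Yosida} \cite[Theorem 4.2.2]{EK}. Suppose that $Lf(x)\le0$ whenever $f(x)=\sup f\ge0$, and that $(\lambda-L)C_c^\infty$ is dense in $C_0$ for some $\lambda>0$. Then $L$ is closable, and its closure generates a strongly continuous semigroup of positive contractions on $C_0$.

\medskip
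\noindent\emph{Trotter--Kurtz} \cite[Theorems 1.6.5 and 4.2.6]{EK}. Suppose in addition that this semigroup is conservative. Let $Y^k$ be Markov chains on $\R^d$, started at $x_k\to x$, whose transition operators $Q_k$ preserve $C_0$. Suppose that $T_k\to\infty$ and that $T_k(Q_kf-f)\to Lf$ uniformly for each $f\in C_c^\infty$. Then $(Y^k_{[sT_k]})_{s\ge0}$ converges weakly in $\D([0,\infty),\R^d)$ to the Markov process with that semigroup started at $x$.

\subsection{The generators}

For $f\in C_c^\infty$ and $T\in[1,\infty]$, set
$$
\Delta_Tf(x,z)=\tfrac12\big(f(x\cdot_Tz)+f(x\cdot_T\iota_Tz)\big)-f(x).
$$
This function has two properties, both uniform in $T$.
\begin{itemize}
\item[(a)] When $z$ ranges over a compact set, $\Delta_Tf(\cdot,z)$ vanishes outside a fixed compact set.
\item[(b)] $|\Delta_Tf(x,z)|\le C_f(1\wedge|z|^2)$ for all $x,z$.
\end{itemize}
Property (a) follows from the joint continuity of the group operations. For (b), recall that inversion in a Lie group has differential $-\mathrm{Id}$ at the identity. So $\Delta_Tf(x,\cdot)$ and its gradient vanish at $0$. On $|z|\le1$ its second derivatives are bounded uniformly in $x$ and $T$, by (a) and continuity. For $|z|>1$ we use that $f$ is bounded.

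Assume (A), and define
$$
L_Tf(x)=\int\Delta_Tf(x,z)\,\mu_T(dz),\qquad L=L_\infty .
$$
By (a), (b) and dominated convergence, $Lf\in C_0$.

\begin{lem}\label{L:gen}
For each $f\in C_c^\infty$, $L_Tf\to Lf$ uniformly as $T\to\infty$.
\end{lem}

\begin{proof}
It suffices to show that $L_{T_k}f(x_k)-Lf(x_k)\to0$ when $T_k\to\infty$ and either $x_k\to x$ or $|x_k|\to\infty$. The functions $\phi_k=\Delta_{T_k}f(x_k,\cdot)$ converge locally uniformly, to $\Delta_\infty f(x,\cdot)$ in the first case and, by (a), to $0$ in the second. By (b) and Lemma \ref{L:tails}, $L_{T_k}f(x_k)$ tends to $Lf(x)$ or to $0$, respectively. So does $Lf(x_k)$.
\end{proof}

Let $\sB=C_0\cap L^2$, with the norm $\|f\|_\infty+\|f\|_2$. The space $C_c^\infty$ is dense in $\sB$, each $R_z$ is an isometry of $\sB$, and $z\mapsto R_zf$ is continuous for $f\in C_c^\infty$. Together with (a) and (b), this gives $\|\Delta_\infty f(\cdot,z)\|_{\sB}\le C_f(1\wedge|z|^2)$. So the integral defining $Lf$ is a Bochner integral in $\sB$.

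\begin{lem}\label{L:range}
For every $\lambda>0$, $(\lambda-L)C_c^\infty$ is dense in $\sB$.
\end{lem}

\begin{proof}
Let $\Lambda\in\sB^*$ vanish on this subspace. Fix $f\in C_c^\infty$ and put $u(x)=\Lambda(R_xf)$. By the Hahn--Banach theorem, $\Lambda$ is the sum of a finite signed measure and an $L^2$ function. As $|x|\to\infty$, the support of $R_xf$ leaves every compact set. Hence $u\in C_0$. The equation $\Lambda((\lambda-L)R_xf)=0$ reads
$$
\lambda u(x)=\int\Big(\tfrac12\big(u(z\bullet x)+u(\iota_\infty z\bullet x)\big)-u(x)\Big)\,\mu_\bullet(dz).
$$
Therefore $u$ has neither a positive maximum nor a negative minimum, and so $u=0$. Thus $\Lambda(f)=u(0)=0$ for all $f\in C_c^\infty$, which means $\Lambda=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:FLT}}

(i) Clearly $Lf\le0$ at a maximum point of $f$. By Lemma \ref{L:range} and the Hille--Yosida theorem, the closure of $L$ generates a semigroup $(P_{\bullet,s})$ of positive contractions on $C_0$. Take $\chi\in C_c^\infty$ with $\chi(0)=1$, and let $\chi_r=\chi\circ\delta_{1/r}$. By \eqref{e:scal}, $L\chi_r=r^{-1}(L\chi)\circ\delta_{1/r}$, so
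$$
\|P_{\bullet,s}\chi_r-\chi_r\|_\infty\le s\|L\chi\|_\infty/r .
$$
As $r\to\infty$, $\chi_r\to1$ boundedly and pointwise. Hence the semigroup is conservative. It commutes with the left translations of $G_\bullet$, because $L$ does. So it is the semigroup of a L\'evy process $X^\bullet$.

Since $R_z$ is unitary, $\sE_\bullet(f,g)=-\langle Lf,g\rangle$ for $f\in C_c^\infty$ and $g\in\sF_\bullet$. Thus the $\lambda$-resolvent of $(\sE_\bullet,\sF_\bullet)$ sends $(\lambda-L)f$ to $f$, and so does the $\lambda$-resolvent of $(P_{\bullet,s})$. The first is bounded on $L^2$ and the second on $C_0$, so by Lemma \ref{L:range} they agree on $\sB$, for every $\lambda>0$. By uniqueness of Laplace transforms, the two semigroups agree.

(ii) The chain $x\cdot_T\delta_{1/T}(S_n)$ has transition operator
$$
Q_Tf(x)=T^{-1}\int f(x\cdot_Tz)\,\mu_T(dz),
$$
which preserves $C_0$. Since $\mu$ is symmetric, $T(Q_Tf-f)=L_Tf$. Lemma \ref{L:gen} and the Trotter--Kurtz theorem give weak convergence in $\D([0,\infty),\R^d)$. A L\'evy process is almost surely continuous at any fixed time. So we also have weak convergence in $\D([0,M_0],\R^d)$, and $P_s^{T_k}f(x_k)\to P_{\bullet,s}f(x)$ for bounded continuous $f$. As $T_k\to\infty$ and $x_k\to x$ are arbitrary and $P_{\bullet,s}f$ is continuous, the last convergence is locally uniform. \qed

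\section{Local limit theorem}\label{S:4}

\subsection{Assumptions (F) and (I), and the statement}

We add two qualitative hypotheses, one on the limit measure and one on the walk.

\begin{itemize}
\item[(F)] The support of $\mu_\bullet$ generates a dense subgroup of $G_\bullet$.
\item[(I)] The support of $\mu$ generates $\Gamma$, and $\mu(e)>0$.
\end{itemize}

For $x\in\R^d$, let $[x]_T\in\delta_{1/T}\Gamma$ be any points such that $[x]_T\to x$ locally uniformly as $T\to\infty$. In \cite{CKSWZ}, $[x]_T$ is a point of $\delta_{1/T}\Gamma$ nearest to $x$ for a homogeneous norm. This choice is allowed, by \eqref{e:mesh}.

\begin{theo}\label{T:LLT}
Assume {\rm(A)}, {\rm(F)} and {\rm(I)}. For $s>0$, the law of $X^\bullet_s$ has a bounded continuous density $p_\bullet(s,x)=s^{-\gamma}p_\bullet(1,\delta_{1/s}x)$ with respect to the Haar measure $v^{-1}dx$. For every compact set $K$ and all $0<U_1<U_2$,
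\begin{equation}\label{e:LLT}
\lim_{T\to\infty}\ \sup_{x\in K}\ \sup_{s\in[U_1,U_2]}
\Big|\det(\delta_T)\,\mu^{([sT])}(\delta_T[x]_T)-p_\bullet(s,x)\Big|=0 .
\end{equation}
\end{theo}

\begin{rem}
The measure $v^{-1}dx$ gives $\Gamma$ covolume $1$. This normalization is not displayed in \cite[Theorem 10.1]{CKSWZ}. It has no effect when $\Gamma=\Z^d$ in the chosen coordinates. It is needed in general, as the case $\Gamma=2\Z\subset\R$ shows.
\end{rem}

In the next two subsections we assume (A), (F) and (I).

\subsection{A pseudo-Poincar\'e inequality by halving}

\begin{lem}\label{L:half}
There are constants $T_0,m,c_0>0$ with the following property. For every $T\ge T_0$ and $g\in B(T)$, there are sets $A_1,\dots,A_l\subset\Gamma$, with $l\le m$ and $\mu(A_i)\ge c_0/T$, such that
$$
(h_1\cdots h_l)^{-1}g\in B(T/2)\qquad\text{for all } h_1\in A_1,\dots,h_l\in A_l .
$$
\end{lem}

\begin{proof}
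Fix a point $x$ of the compact set $\{N\le1\}$. The support of $\mu_\bullet$ is symmetric, so by (F) the finite products of its points are dense in $G_\bullet$. Hence it contains points $z_1,\dots,z_l$ for which the inequality
$$
N\big(\iota_T(z_1\cdot_Tz_2\cdot_T\ldots\cdot_Tz_l)\cdot_Tx\big)<1/2
$$
holds with $T=\infty$. By joint continuity, it still holds when $T$ is large, $x$ varies in a neighborhood $U$, and each $z_i$ varies in an open neighborhood $W_i\subset\R^d\setminus\{0\}$. By (A),
$$
\liminf_{T\to\infty}T\mu(\delta_TW_i)\ge\mu_\bullet(W_i)>0 .
$$
Finitely many of the neighborhoods $U$ cover $\{N\le1\}$, and we choose $T_0,m,c_0$ to suit all of them. Given $g\in B(T)$, pick one that contains $\delta_{1/T}g$ and put $A_i=\Gamma\cap\delta_TW_i$. Since $\delta_{1/T}$ is an isomorphism from $G$ to $(\R^d,\cdot_T)$, the inequality says that $N((h_1\cdots h_l)^{-1}g)<T/2$.
\end{proof}

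Let $Pf(x)=\sum_hf(xh)\mu(h)$. This is a self-adjoint contraction of $\ell^2(\Gamma)$. Put
$$
\sE_\mu(f)=\langle f-Pf,f\rangle=\frac12\sum_{h\in\Gamma}\|f(\cdot\,h)-f\|_2^2\,\mu(h).
$$

\begin{pro}\label{P:PP}
There is a constant $C$ such that
$$
\|f(\cdot\,g)-f\|_2^2\le C\,N(g)\,\sE_\mu(f)\qquad\text{for all } f\in\ell^2(\Gamma),\ g\in\Gamma .
$$
\end{pro}

\begin{proof}
Set $\rho(g)=\|f(\cdot\,g)-f\|_2$ and $E=2\sE_\mu(f)$. Then
$$
\rho(gh)\le\rho(g)+\rho(h),\qquad \sum_h\rho(h)^2\mu(h)=E .
$$
Let $M(T)=\max_{B(T)}\rho$. Take $T\ge T_0$, $g\in B(T)$, and the sets $A_i$ of Lemma \ref{L:half}. Each $A_i$ contains an element $h_i$ with $\rho(h_i)^2\le E/\mu(A_i)\le ET/c_0$. Since $g\in h_1\cdots h_l\,B(T/2)$, subadditivity gives
$$
M(T)\le m\sqrt{ET/c_0}+M(T/2),\qquad T\ge T_0 .
$$
Summing a geometric series, we get $M(T)\le C\sqrt{ET}+M(T_0)$ for all $T>0$.

By (I), each of the finitely many elements of $B(T_0)$ is a product of elements $h$ with $\mu(h)>0$, and these satisfy $\rho(h)^2\le E/\mu(h)$. So $M(T_0)\le C\sqrt E$, with $C$ independent of $f$. Taking $T=N(g)$, we obtain $\rho(g)^2\le C(1+N(g))E$ for $g\neq e$. This suffices, because $N$ is bounded away from $0$ on $\Gamma\setminus\{e\}$ and $\rho(e)=0$.
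\end{proof}

\subsection{Regularity of the convolution powers}

\begin{pro}\label{P:reg}
There is a constant $C$ such that, for all $n\ge3$ and $x,g\in\Gamma$,
\begin{equation}\label{e:reg}
|\mu^{(n)}(xg)-\mu^{(n)}(x)|\le C\,n^{-\gamma}\sqrt{N(g)/n}.
\end{equation}
\end{pro}

\begin{proof}
Write $u_n=\mu^{(n)}$, so that $u_{n+k}=P^ku_n$. The operator $P-\mu(e)I$ has norm at most $1-\mu(e)$, so the spectrum of $P$ lies in $[2\mu(e)-1,1]$. Since $\mu(e)>0$, we have $(1-\lambda)\lambda^{2k}\le C/k$ on this interval. Hence $\sE_\mu(u_{n+k})\le C\|u_n\|_2^2/k$, and Proposition \ref{P:PP} gives
\begin{equation}\label{e:grad}
\|u_{n+k}(\cdot\,g)-u_{n+k}\|_2\le C_1\sqrt{N(g)/k}\;\|u_n\|_2,\qquad n,k\ge1 .
\end{equation}

Let $\eta>0$, and let $\bar u$ be the average of $u_{2n}(\cdot\,g)$ over $g\in B(\eta n)$. It has total mass $1$ and is bounded by $1/\#B(\eta n)$. So $\|\bar u\|_2^2\le C(\eta n)^{-\gamma}$, by \eqref{e:vol}. Using \eqref{e:grad} with $k=n$, we get
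$$
\|u_{2n}\|_2\le\|u_{2n}-\bar u\|_2+\|\bar u\|_2\le C_1\sqrt\eta\,\|u_n\|_2+C(\eta n)^{-\gamma/2}.
$$
Choose $\eta$ so that $2^{\gamma/2}C_1\sqrt\eta=1/2$. Then $a_n=n^{\gamma/2}\|u_n\|_2$ satisfies $a_{2n}\le\frac12a_n+C$, and is therefore bounded along the powers of $2$. As $\|u_n\|_2$ is non-increasing, it follows that $\|u_n\|_2\le Cn^{-\gamma/2}$ for all $n\geq 1$.

Finally, let $k=[n/3]$. From $u_n(x)=\sum_yu_k(y)u_{n-k}(y^{-1}x)$, the Cauchy--Schwarz inequality and \eqref{e:grad},
\begin{align*}
|u_n(xg)-u_n(x)|&\le\|u_k\|_2\,\|u_{n-k}(\cdot\,g)-u_{n-k}\|_2\\
&\le C_1\sqrt{N(g)/k}\;\|u_k\|_2\,\|u_{n-2k}\|_2 .
\end{align*}
Both $k$ and $n-2k$ are at least $n/5$, so \eqref{e:reg} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:LLT}}\label{S:4.4}

Averaging \eqref{e:reg} over $g\in B(n)$ gives $\mu^{(n)}(x)\le1/\#B(n)+Cn^{-\gamma}\le Cn^{-\gamma}$. So the functions
$$
q_n(x)=n^\gamma\mu^{(n)}(\pi_n(x)),\qquad x\in\R^d,
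$$
are uniformly bounded. Write $x^{(n)}=\delta_{1/n}\pi_n(x)$. By \eqref{e:reg},
$$
|q_n(x)-q_n(y)|\le C\,N\big(\iota_nx^{(n)}\cdot_ny^{(n)}\big)^{1/2}.
$$
By \eqref{e:mesh}, the right side converges locally uniformly to $CN(\iota_\infty x\bullet y)^{1/2}$, which is continuous and vanishes on the diagonal. The Arzel\`a--Ascoli argument therefore applies: every subsequence of $(q_n)$ has a further subsequence converging locally uniformly to a bounded continuous function $q$.

For $\phi\in C_c^\infty$,
$$
\E\,\phi(\delta_{1/n}S_n)=v^{-1}\int\phi(x^{(n)})\,q_n(x)\,dx .
$$
The integrands vanish outside a fixed compact set, because $x\in x^{(n)}\cdot_n\delta_{1/n}\Omega$. Passing to the limit with Theorem \ref{T:FLT}, we get $\E\,\phi(X^\bullet_1)=v^{-1}\int\phi\,q\,dx$. So $q$ is the continuous density of $X^\bullet_1$ with respect to $v^{-1}dx$. In particular it does not depend on the subsequence, and $q_n\to q$ locally uniformly.

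Now let $n=[sT]$, so that $n/T\to s$ uniformly in $s$. The identity $\delta_{1/T}S_n=\delta_{n/T}(\delta_{1/n}S_n)$ shows that $X^\bullet_s$ has the law of $\delta_sX^\bullet_1$. Its density is thus $p_\bullet(s,x)=s^{-\gamma}q(\delta_{1/s}x)$. Since $\pi_n(\delta_{1/n}g)=g$ for $g\in\Gamma$,
$$
T^\gamma\mu^{(n)}(\delta_T[x]_T)=(T/n)^\gamma\,q_n\big(\delta_{T/n}[x]_T\big)\longrightarrow s^{-\gamma}q(\delta_{1/s}x),
$$
uniformly in $x\in K$ and $s\in[U_1,U_2]$. \qed

\begin{rem}
The general theorems of \cite{CKSWZ} assume (A) together with conditions called (R1), (E1), (E2), (T$\bullet$), (T$\Gamma$) and, for the local theorem, (R2). Theorem \ref{T:FLT} shows that the convergence statement \cite[Theorem 5.10(ii)]{CKSWZ} needs only (A). The proof just given uses only (A) and \eqref{e:reg}, and \eqref{e:reg} follows from the spatial part of (R2) and \eqref{e:vol}. So \cite[Theorem 6.2]{CKSWZ} needs only (A) and (R2). We do not revisit the further properties of the limit density listed in \cite[Theorem 5.10(i)]{CKSWZ}, which are not part of the main theorem.
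\end{rem}

\begin{exa}\label{E:squares}
On the group of Example \ref{E:heis}, let $\mu(e_i^{\pm n^2})=\kappa n^{-1-2\alpha}$ for $i=1,2$ and $n\ge1$. Here $\alpha\in(0,2)$, $\kappa>0$ is small, and the remaining mass is placed at $e$. Take $(b_1,b_2,b_3)=(1/\alpha,1/\alpha,2/\alpha)$, so that $G_\bullet=G$. Since $\sum_{n^2>R}n^{-1-2\alpha}\sim R^{-\alpha}/(2\alpha)$, (A) holds, and $\mu_\bullet$ has density $\frac\kappa2|t|^{-1-\alpha}$ on each of the first two axes. Thus (F) and (I) hold and Theorem \ref{T:LLT} applies. The support of $\mu$ is not a union of subgroups, so $\mu$ lies outside the class considered next.
\end{exa}

\section{The main result for measures in $\SM(\Gamma)$}\label{S:5}

\subsection{The class $\SM(\Gamma)$ and adapted coordinates}

We recall the setting of \cite[Sections 8 and 9]{CKSWZ}. Let $\Gamma$ be a discrete co-compact subgroup of a simply connected nilpotent Lie group $G$ with Lie algebra $\fg$. Let $H_1,\dots,H_J$ be subgroups that together generate $\Gamma$. Equip $H_j$ with a finite symmetric generating set $\Sigma_j$, the word length $|\cdot|_j$, and the growth function $V_j(r)=\#\{h\in H_j:|h|_j\le r\}$. By the theorem of Bass and Guivarc'h \cite{Bass,Guiv}, $V_j(r)\asymp(1+r)^{D_j}$ for some integer $D_j$. Here $\asymp$ means that the ratio is bounded above and below by positive constants.

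\begin{defin}
A measure $\mu$ belongs to $\SM(\Gamma)$ if, for some such subgroups and some $\alpha_j\in(0,2)$, it is a convex combination, with positive coefficients, of symmetric probability measures $\nu_j$ on $H_j$ satisfying
\begin{equation}\label{e:SM}
\nu_j(h)\asymp\frac1{(1+|h|_j)^{\alpha_j}\,V_j(|h|_j)},\qquad h\in H_j .
\end{equation}
\end{defin}

For each $j$ and each $\sigma\in\Sigma_j$, call $\log\sigma\in\fg$ a \emph{letter} of weight $1/\alpha_j$. The same vector may occur with several weights. The weight of an iterated bracket of letters is the sum of the weights of its entries, and letters count as brackets of length one. Let $\fg_s$ be the span of the brackets of weight at least $s$. Then $[\fg_s,\fg_t]\subset\fg_{s+t}$.

The letters generate $\fg$, because a proper connected Lie subgroup of $G$ is closed and not co-compact, and so cannot contain $\Gamma$. By nilpotency, only finitely many brackets are non-zero. Hence there are a basis $\eps_1,\dots,\eps_d$ of $\fg$ and numbers $b_i\ge\min_j1/\alpha_j>1/2$ such that
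\begin{equation}\label{e:basis}
\fg_s=\operatorname{span}\{\eps_i:b_i\ge s\}\qquad\text{for all } s>0 .
\end{equation}
Fix any such basis and use it to identify $\fg$ with $\R^d$. The \emph{adapted coordinates} of the first and second kind on $G$ are given by
$$
x\mapsto\exp\Big(\sum_ix_i\eps_i\Big)\qquad\text{and}\qquad x\mapsto\prod_i\exp(x_i\eps_i),
$$
the product being taken in any fixed order. We fix one of these charts, with the dilations $\delta_tx=(t^{b_i}x_i)_1^d$. Then $\exp$ and $\log$ become maps from $\R^d$ to $\R^d$. The next lemma places us in the setting of Section \ref{S:2.1}.

\begin{lem}\label{L:chart}
The Lie bracket, $\exp$, $\log$, and the product and inverse of $G$ are tame polynomial maps. Lebesgue measure is left and right invariant on $G$. The limit $\exp_\infty$ is an isomorphism from the Campbell--Hausdorff group of the Lie algebra $(\R^d,[\cdot,\cdot]_\infty)$ onto $G_\bullet$.
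\end{lem}

\begin{proof}
The bracket is tame because $[\eps_i,\eps_j]\in\fg_{b_i+b_j}$. The Campbell--Hausdorff product $*$ on $\fg$ is a finite combination of iterated brackets. So it is tame, and $*_\infty$ is the Campbell--Hausdorff product of $[\cdot,\cdot]_\infty$. In the $i$-th component of a tame map, monomials of degree at least $2$ involve only variables of weight less than $b_i$. Hence the translations for $*$ are triangular, with Jacobian $1$.

In coordinates of the first kind, $\exp=\log=\mathrm{Id}$. In coordinates of the second kind, $\log x$ is the $*$-product of the vectors $x_i\eps_i$. This map is tame, and its $i$-th component is $x_i$ plus a polynomial in variables of smaller weight. So it has Jacobian $1$. Solving for the $x_i$ in order of increasing weight shows that its inverse $\exp$ is polynomial and tame.

The remaining claims follow from $x\cdot y=\exp(\log x*\log y)$ and $x^{-1}=\exp(-\log x)$, the last one after conjugating by $\delta_T$ and letting $T\to\infty$.
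\end{proof}

\subsection{The limit theorems for $\SM(\Gamma)$}

\begin{theo}[{\cite[Theorem 10.1]{CKSWZ}}]\label{T:main}
Let $\mu\in\SM(\Gamma)$, and use adapted coordinates of either kind. Assume {\rm(A)}. Let $X^\bullet$ and $(P_{\bullet,s})$ be the L\'evy process and the semigroup of $(\sE_\bullet,\sF_\bullet)$. Then the following hold as $T\to\infty$.
\begin{itemize}
\item For bounded continuous $f$ and $s\ge0$, $P^T_sf\to P_{\bullet,s}f$ uniformly on compact sets. For all $x\in\R^d$ and $M_0>0$, the rescaled walk started at $[x]_T$ converges weakly to $x\bullet X^\bullet$ in $\D([0,M_0],\R^d)$.
\item The process $X^\bullet$ has a jointly continuous density $p_\bullet(s,x)$ with respect to $v^{-1}dx$, and \eqref{e:LLT} holds for every compact set $K$ and all $0<U_1<U_2$.
\end{itemize}
\end{theo}

\begin{proof}
By \eqref{e:SM}, $\mu$ is positive on each $H_j$, so (I) holds. Proposition \ref{P:full} below gives (F). Now apply Theorems \ref{T:FLT} and \ref{T:LLT}.
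\end{proof}

\subsection{Condition (F) for measures in $\SM(\Gamma)$}

\begin{pro}\label{P:full}
If $\mu\in\SM(\Gamma)$ satisfies {\rm(A)} in adapted coordinates, then {\rm(F)} holds.
\end{pro}

\begin{proof}
Let $\mathrm{pr}_s$ be the coordinate projection onto $\operatorname{span}\{\eps_i:b_i=s\}$. By \eqref{e:basis},
\begin{equation}\label{e:pr}
\lim_{T\to\infty}T^s\delta_{1/T}\theta=\mathrm{pr}_s\theta\qquad\text{for }\theta\in\fg_s .
\end{equation}
For a letter $\zeta$ of weight $w$, put $\bar\zeta=\mathrm{pr}_w\zeta$.

\medskip
\emph{Step 1: the vectors $\bar\zeta$ generate the Lie algebra $(\R^d,[\cdot,\cdot]_\infty)$.}
For $\theta\in\fg_s$ and $\theta'\in\fg_t$, we have
$$
[T^s\delta_{1/T}\theta,\;T^t\delta_{1/T}\theta']_T=T^{s+t}\delta_{1/T}[\theta,\theta'].
$$
By \eqref{e:pr}, $[\mathrm{pr}_s\theta,\mathrm{pr}_t\theta']_\infty=\mathrm{pr}_{s+t}[\theta,\theta']$. By induction on the length, the subalgebra generated by the $\bar\zeta$ contains $\mathrm{pr}_s\theta$ for every bracket $\theta$ of weight $s$. Now let $s=b_i$. The vector $\eps_i$ is a combination of brackets of weight at least $s$, and $\mathrm{pr}_s$ kills those of weight greater than $s$. So $\eps_i=\mathrm{pr}_s\eps_i$ lies in that subalgebra.

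\medskip
\emph{Step 2: for each letter $\zeta$ and each $a\in\R$, the point $z=\exp_\infty(a\bar\zeta)$ is either $0$ or in the support of $\mu_\bullet$.}
Say $\zeta=\log\sigma$, with $\sigma\in\Sigma_j$ and weight $w=1/\alpha_j$, and suppose $z\ne0$. Put $n=[aT^w]$. By \eqref{e:pr},
$$
\delta_{1/T}(\sigma^n)=\exp_T(n\,\delta_{1/T}\zeta)\longrightarrow z .
$$
The maps $\exp_T$ fix $0$ and are uniformly Lipschitz on bounded sets. So for every $\tau\in\Sigma_j$,
$$
|\delta_{1/T}\tau|=|\exp_T(\delta_{1/T}\log\tau)|\le CT^{-w}.
$$
By \eqref{e:lip}, there is a constant $C_2>0$ such that, for large $T$, the map $y\mapsto y\cdot_T\delta_{1/T}\tau$ moves each point with $|y-z|\le1$ by at most $C_2T^{-w}$.

Fix $0<\eta<1\wedge|z|$, and set $K=\{y:|y-z|\le\eta\}$ and $r=\eta T^w/(2C_2)$. For large $T$, the point $\delta_{1/T}(\sigma^n)$ is within $\eta/2$ of $z$. Multiplying by one generator at a time, we find that
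$$
\delta_{1/T}(\sigma^nh)\in K\qquad\text{for all } h\in H_j\text{ with } |h|_j\le r .
$$
There are $V_j(r)$ such elements $\sigma^nh$, each of length at most $|n|+r$. By \eqref{e:SM},
$$
\mu_T(K)\ge\frac{c\,T}{(1+|n|+r)^{\alpha_j}}\cdot\frac{V_j(r)}{V_j(|n|+r)} .
$$
Both $r$ and $|n|+r$ are of order $T^{1/\alpha_j}$, so the right side stays bounded away from $0$ as $T\to\infty$. Since $K$ is a compact subset of $\R^d\setminus\{0\}$, (A) gives $\mu_\bullet(K)\ge\limsup_T\mu_T(K)>0$. As $\eta$ can be arbitrarily small, $z$ is in the support of $\mu_\bullet$.

\medskip
To conclude, consider the closure of the subgroup of $G_\bullet$ generated by the support of $\mu_\bullet$. By Cartan's theorem it is a Lie subgroup. By Step 2 and Lemma \ref{L:chart}, its Lie algebra contains every $\bar\zeta$, and by Step 1 it is then the whole Lie algebra. Since $G_\bullet$ is connected, this subgroup is $G_\bullet$.
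\end{proof}

\end{document}
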